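\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\obj}{\mathsf{obj}}
\newcommand{\len}{\mathsf{len}}
\newcommand{\exc}{\mathsf{exc}}
\newcommand{\ov}{\mathsf{ov}}
\newcommand{\vol}{\operatorname{vol}}

\title{Smoothed Complexity of SWAP and $k$-FLIP: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Guo, Vlatakis-Gkaragkounis and Yannakakis proved that SWAP for Graph
Partitioning and $2$-FLIP for Max-Cut stop within $\phi n^{O(\log^{10} n)}$ steps
on complete graphs whose edge weights are independent and have density at most
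$\phi$. We give a short, self-contained proof of their theorem, with the better
bound $\phi n^{O(\log n)}$. The same proof bounds $k$-FLIP by
$\phi n^{O(k\log n)}$, for every $k$ and every pivoting rule, and it extends to
complete binary constraint satisfaction problems. The argument compares the
dimensions of the spaces of affine and of quadratic functions on the set of
visited configurations.
\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Local search} repeatedly replaces a solution by a better neighbor until no
such neighbor exists. For many problems it converges quickly in practice even
though its worst-case running time is exponential. The \emph{smoothed analysis}
of Spielman and Teng \cite{ST} accounts for such behavior by measuring the running
time on randomly perturbed inputs.

This paper concerns two basic examples. In \emph{Graph Partitioning}, the nodes of
a weighted graph are to be split into two equal parts with the lightest possible
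cut. The SWAP algorithm exchanges two nodes from opposite parts whenever this
makes the cut lighter. In \emph{Max-Cut}, the parts may have any sizes and the cut
should be heavy. The $k$-FLIP algorithm moves up to $k$ nodes at a time whenever
this makes the cut heavier. Both SWAP and $1$-FLIP can need exponentially many
steps \cite{SY}.

We use the \emph{full perturbation model} with parameter $\phi$: the graph is
complete, and its edge weights are independent random variables in $[-1,1]$, each
with a density bounded by $\phi$. By the \emph{longest run} of an algorithm on
given weights we mean the largest number of steps over all initial solutions and
all choices of improving moves. A bound on the longest run therefore applies to
every implementation.

\subsection{Related work: Smoothed analysis of FLIP and SWAP}

Etscheid and R\"oglin \cite{ER} proved the bound $\phi n^{O(\log n)}$ for $1$-FLIP
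on arbitrary graphs, and Chen, Guo, Vlatakis-Gkaragkounis, Yannakakis and Zhang
\cite{CGVYZ} lowered it to $\phi n^{O(\sqrt{\log n})}$. For complete graphs,
Angel, Bubeck, Peres and Wei \cite{ABPW} obtained a polynomial bound, which was
sharpened by Bibak, Carlson and Chandrasekaran \cite{BCC}.

The closest earlier work is that of Chen, Guo, Vlatakis-Gkaragkounis and
Yannakakis \cite{CGVY}, who proved the bound $\phi n^{O(\log^{10}n)}$ for SWAP and
$2$-FLIP in the full perturbation model. As far as we know, theirs is the only
earlier proof of a quasipolynomial bound for these algorithms. For $2$-FLIP it
assumes that a pair is never flipped when flipping one of its nodes alone would be
better. They left the case $k\ge3$ open. Michel and Scott \cite{MS} later built
sparse graphs on which $3$-FLIP has runs of length $2^{\Omega(\sqrt n)}$ under
random weights, and asked what happens on complete graphs.

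\subsection{Our Contributions}

We reprove the main results of \cite{CGVY}, with $\log n$ in place of
$\log^{10}n$ and with no assumption on the pivoting rule.

\begin{theorem}\label{thm:swap}
In the full perturbation model on $K_{2n}$, the longest run of SWAP has at most
$\phi n^{O(\log n)}$ steps, both with probability at least $1-1/n$ and in
expectation.
\end{theorem}

The proof is no harder for $k$ simultaneous flips than for two. Here and below,
the constants hidden by $O(\cdot)$ do not depend on $k$.

\begin{theorem}\label{thm:flip}
Let $k\ge1$. In the full perturbation model on $K_n$, the longest run of $k$-FLIP
has at most $\phi n^{O(k\log n)}$ steps, both with probability at least $1-1/n$
and in expectation.
\end{theorem}

The case $k=2$ covers $2$-FLIP and also its pure variant, which makes only double
flips. The case $k=3$ gives a quasipolynomial answer to the question of Michel and
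Scott. We also recover the extension in \cite{CGVY} to Max 2-CSP and to binary
function optimization problems (BFOP), which are defined in
Section~\ref{sec:csp}.

\begin{theorem}\label{thm:csp}
Take a complete Max 2-CSP or BFOP instance with $n$ variables and $m$ constraints
or functions, whose weights are independent, lie in $[-1,1]$ and have densities
bounded by $\phi$. The longest run of $k$-FLIP has at most
$m\phi n^{O(k\log n)}$ steps, both with probability at least $1-1/n$ and in
expectation.
\end{theorem}

\subsection{Our Approach}

We keep the outer scheme of \cite{ER}, which \cite{CGVY} also follows. Every long
run is shown to contain a window on which slow progress imposes many independent
conditions on the weights, and a union bound over windows rules this out. The
obstacle is the influence of the nodes that stay fixed during the window, since
they have too many configurations to enumerate. In \cite{CGVY} this influence is
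cancelled by adding up moves along cycles of an auxiliary graph. Producing enough
independent cycles requires a window with controlled degrees, a node-splitting
procedure, a tree-growing argument, and separate treatments of parallel edges and
of single flips.

We count dimensions instead of constructing cancellations. The fixed nodes only
add an affine function to the objective. So we ask whether the random quadratic
part of the objective is close, on the window, to \emph{some} affine function.
The number of conditions this imposes is the \emph{excess} of the window: the
dimension of the quadratic functions on it minus that of the affine functions.
Two observations give a window with large excess.
\begin{enumerate}
\item Halve a sequence of $2(n+1)$ or more points of $\R^n$ repeatedly. The
whole sequence has affine rank at most $n+1$, so the affine hulls of the two
halves of some window must overlap substantially.
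\item If two disjoint sets have overlap $s$, then their union has excess at least
$s/4$. The required quadratic functions are products of two affine functions.
\end{enumerate}
Neither observation involves the moves. The number $k$ enters only when we count
windows.

Treating the fixed nodes as an unknown external field is an idea of \cite{ABPW}.
They discretize the field, whereas we integrate over it, which keeps the bound
linear in $\phi$. The first observation is a linear-algebraic version of the
choice of a dyadic scale in \cite{ER}. The second is a weak relative of known
lower bounds on the dimension of products, namely the Kneser theorem of Mirandola
and Z\'emor \cite{MZ} and the splitting theorem of Lovitz and Petrov \cite{LP}.
We prove it directly and use no result from these papers.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} defines the excess and bounds the probability that a
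given set is nearly flat. Section~\ref{sec:main} states the main lemma and deduces
Theorems~\ref{thm:swap} and~\ref{thm:flip}. Sections~\ref{sec:windows}
and~\ref{sec:quadratics} prove the two observations above, and with them the main
lemma. Section~\ref{sec:csp} proves Theorem~\ref{thm:csp}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n\ge2$ and logarithms are to base two. A density on $[-1,1]$ that is
bounded by $\phi$ forces $\phi\ge1/2$.

\subsection{Configurations and Paths}

A \emph{configuration} is a point $\gamma\in\{\pm1\}^n\subset\R^n$. For
coefficients $Y=(Y_{uv})_{u<v}$, put
\[
q_Y(\gamma)=\sum_{u<v}Y_{uv}\,\gamma(u)\gamma(v).
\]
A configuration encodes a partition of the nodes of $K_n$, and under edge weights
$X$ the weight $\obj_X(\gamma)$ of its cut satisfies
\begin{equation}\label{eq:cut}
2\,\obj_X(\gamma)=\sum_{u<v}X_{uv}-q_X(\gamma).
\end{equation}

A \emph{$k$-path} is a nonempty sequence $W$ of distinct configurations in which
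consecutive terms differ in at most $k$ coordinates. We write $\len(W)$ for its
number of terms, so it has $\len(W)-1$ steps. It is \emph{improving} for a
function $F$ if $F$ strictly increases along it. A \emph{window} of a sequence is
a nonempty block of consecutive terms. We identify a window with its set of points
when the order does not matter.

\subsection{Excess and Flat Sets}

\begin{definition}
Let $T\subset\R^n$ be finite and nonempty. For $j=1,2$, let $r_j(T)$ be the
dimension of the space of functions $T\to\R$ given by polynomials of degree at
most $j$. The \emph{excess} of $T$ is
\[
\exc(T)=r_2(T)-r_1(T).
\]
\end{definition}

Note that $r_1(T)$ is the size of any \emph{affine basis} of $T$, that is, of any
maximal affinely independent subset. Hence $1\le r_1(T)\le\min(|T|,n+1)$.

\begin{definition}
A set $T$ of configurations is \emph{$\eps$-flat} for $Y$ if there is an affine
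function $h$ such that $|q_Y(\gamma)+h(\gamma)|\le\eps$ for all $\gamma\in T$.
\end{definition}

For every vector $c$, the function $\gamma\mapsto q_Y(\gamma+c)-q_Y(\gamma)$ is
affine. So \emph{if two sets are translates of each other, then one is
$\eps$-flat exactly when the other is}. This is why we never need to enumerate
initial configurations.

\begin{lemma}\label{lem:prob}
Let the $Y_{uv}$ be independent with densities bounded by $\phi$. Let $T$ be a set
of configurations with $r_1(T)=a$ and $\exc(T)=x\ge1$. Then, for every $\eps>0$,
\[
\Pr[\,T\text{ is $\eps$-flat for }Y\,]\le(2a)^a(4\phi\eps)^x .
\]
\end{lemma}

\begin{proof}
Choose $a$ monomials of degree at most one that form a basis of the affine
functions on $T$. Since $\gamma(u)^2=1$, we can add $x$ monomials
$\gamma(u)\gamma(v)$ with $u<v$ to obtain a basis of the functions on $T$ of
degree at most two. Choose $a+x$ points of $T$ at which the evaluation matrix
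$[P\ Q]$ of this basis is nonsingular. Here $P$ has $a$ columns, $Q$ has $x$
columns, and all entries are $\pm1$.

Let $y\in\R^x$ list the coefficients $Y_{uv}$ of the $x$ added monomials, and
condition on all other coefficients. The values of $q_Y$ at the chosen points form
the vector $Qy+c$, where $c$ is now fixed. The values of any affine function form
a vector $Pz$ with $z\in\R^a$. So if $T$ is $\eps$-flat, then $y$ lies in
\[
K=\big\{y:\ \|Pz+Qy+c\|_\infty\le\eps\text{ for some }z\in\R^a\big\}.
\]
Compare $K$ with the parallelepiped
$\Omega=\{(z,y):\|Pz+Qy+c\|_\infty\le2\eps\}$. The determinant of $[P\ Q]$ is a
nonzero integer, so $\vol(\Omega)\le(4\eps)^{a+x}$. Changing each coordinate of
$z$ by at most $\eps/a$ changes each coordinate of $Pz$ by at most $\eps$. Thus
the slice of $\Omega$ over any $y\in K$ contains an $a$-dimensional cube of side
$2\eps/a$. By Fubini's theorem,
\[
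\vol(K)\le(4\eps)^{a+x}\big/(2\eps/a)^a=(2a)^a(4\eps)^x .
\]
The lemma follows because the density of $y$ is at most $\phi^x$.
\end{proof}

\section{Main Lemma and the Proof of Theorems \ref{thm:swap} and \ref{thm:flip}}
\label{sec:main}

Set $D=\lceil\log(n+1)\rceil+1$ and $N=2^D$, so that $2(n+1)\le N<4(n+1)$.

\begin{lemma}[Main Lemma]\label{lem:main}
Every sequence of $N$ distinct points of $\R^n$ has a window $W$ with
\begin{equation}\label{eq:large}
\exc(W)\ge\frac{\len(W)}{8D}.
\end{equation}
\end{lemma}

The proof is in Sections~\ref{sec:windows} and~\ref{sec:quadratics}. We first use
the lemma to prove a statement that contains all three theorems.

\begin{theorem}\label{thm:general}
Let the $Y_{uv}$ be independent with densities bounded by $\phi$. Let $F=q_Y+h$,
where the affine function $h$ may depend on $Y$, and suppose that
$\max F-\min F\le\Delta$ always holds on $\{\pm1\}^n$. Let $M$ be the largest
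number of steps of a $k$-path that is improving for $F$. Then there is a number
$M_0\le(1+\phi\Delta)\,n^{O(k\log n)}$ such that
\[
\Pr[M\ge M_0/\delta]\le\delta\quad\text{for all }\delta\in(0,1],
\qquad\text{and}\qquad \mathbb{E}[M]\le(n+1)M_0 .
\]
\end{theorem}

\begin{proof}
Put $R=2n+2$ and define $\eps$ by $4\phi\eps=\delta R^{-8D(k+2)}$. Let
$\mathcal{E}$ be the event that some $k$-path $W$ satisfying \eqref{eq:large} is
$\eps$-flat for $Y$.

We first bound $\Pr[\mathcal{E}]$. The difference between consecutive terms of a
$k$-path is a sum of $k$ vectors from $\{0,\pm2e_1,\dots,\pm2e_n\}$, where the
$e_i$ are the unit vectors. So, up to translation, there are at most $R^{kL}$
$k$-paths with $L$ terms. Flatness is invariant under translation, and it suffices
to consider one path $W$ from each class. Suppose that $W$ satisfies
\eqref{eq:large}. Then $x=\exc(W)$ is a positive integer with $x\ge L/(8D)$, and
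$a=r_1(W)\le\min(L,n+1)$. By Lemma~\ref{lem:prob}, $W$ is $\eps$-flat with
probability at most
\[
(2a)^a(4\phi\eps)^x\le R^{L}\cdot\delta R^{-(k+2)L}.
\]
A union bound gives $\Pr[\mathcal{E}]\le\delta\sum_{L\ge1}R^{-L}\le\delta$.

Now suppose that $\mathcal{E}$ does not occur, and take $N$ consecutive terms
$\gamma_1,\dots,\gamma_N$ of an improving $k$-path. If
$F(\gamma_N)-F(\gamma_1)\le\eps$, then the affine function $h-F(\gamma_1)$ shows
that every window of these terms is $\eps$-flat. By Lemma~\ref{lem:main} one of
these windows satisfies \eqref{eq:large}, so $\mathcal{E}$ occurs, a
contradiction. Hence $F$ gains more than $\eps$ in every $N$ consecutive steps,
and
\[
M<N\Big(1+\frac{\Delta}{\eps}\Big)\le\frac{M_0}{\delta},
\qquad\text{where } M_0=N\big(1+4\phi\Delta R^{8D(k+2)}\big).
\]
This proves the tail bound, which says that $\Pr[M\ge t]\le M_0/t$ for all $t>0$.
Since $M<2^n$, we get $\mathbb{E}[M]\le\sum_{t=1}^{2^n}M_0/t\le(n+1)M_0$.
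\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:swap} and \ref{thm:flip}]
A run of $k$-FLIP is an improving $k$-path for $F=2\,\obj_X$. By \eqref{eq:cut},
Theorem~\ref{thm:general} applies with $Y=-X$ and $\Delta=n^2$. A run of SWAP is
an improving $2$-path in $\{\pm1\}^{2n}$ for $F=-2\,\obj_X$, so the theorem
applies in dimension $2n$ with $Y=X$ and $\Delta=4n^2$. In both cases take
$\delta=1/n$ and recall that $\phi\ge1/2$.
\end{proof}

\section{Windows with Overlapping Halves}\label{sec:windows}

Define the \emph{overlap} of two finite nonempty sets $T',T''\subset\R^n$ by
\[
\ov(T',T'')=r_1(T')+r_1(T'')-r_1(T'\cup T'').
\]

\begin{lemma}\label{lem:window}
Every sequence of $N$ points of $\R^n$ has a window $W$ whose two halves $W',W''$
satisfy $\ov(W',W'')\ge\len(W)/(2D)$.
\end{lemma}

\begin{proof}
Halve the sequence recursively until only single points remain. The windows that
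get halved form $D$ levels, so their lengths add up to $DN$. The sum of
$\ov(W',W'')$ over these windows telescopes. Each of the $N$ single points
contributes $1$, and the value of $r_1$ on the whole sequence is subtracted. The
sum is therefore at least $N-(n+1)\ge N/2$, and the lemma follows by averaging.
\end{proof}

\section{Finding Quadratic Functions}\label{sec:quadratics}

\begin{lemma}\label{lem:overlap}
If $T',T''\subset\R^n$ are finite, nonempty and disjoint, then
$\exc(T'\cup T'')\ge\ov(T',T'')/4$.
\end{lemma}

\begin{proof}
Let $T=T'\cup T''$ and $s=\ov(T',T'')$. We may assume $s>0$. Extend an affine
basis of $T'$ to an affine basis $B$ of $T$. This adds $r_1(T)-r_1(T')$ points of
$T''$. Extend these added points to an affine basis of $T''$, and let $J$ be the
set of further points needed. Then $J$ is affinely independent and $|J|=s$. Since
$T'$ and $T''$ are disjoint, $J$ is disjoint from $B$.

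An affine function that vanishes on $B$ vanishes on all of $T$. So it is enough to
find $s/4$ or more quadratic functions that vanish on $B$ and are linearly
independent on $J$.

For $b\in B$, let $\lambda_b$ be an affine function equal to $1$ at $b$ and to $0$
on the rest of $B$. Consider the matrix $A=(\lambda_b(p))_{p\in J,\,b\in B}$, whose
row $p$ lists the barycentric coordinates of $p$. Because $J$ is affinely
independent, $A$ has rank $s$. Fix $s$ linearly independent columns. Because $J$ is
disjoint from $B$, every row has at least two nonzero entries.

Color each $b\in B$, and with it the column $b$, red or blue, independently and
uniformly at random. Call a row \emph{lost} if all its nonzero entries are red.
In expectation, $s/2$ of the fixed columns are red and at most $s/4$ rows are
lost. Choose a coloring in which the first count exceeds the second by at least
$s/4$, and let $J^*$ be the set of rows that are not lost. Deleting a row lowers
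the rank of a matrix by at most one. Hence the red functions $\lambda_b$,
restricted to $J^*$, span a space of dimension at least $s/4$.

At each point of $J^*$ some blue $\lambda_b$ is nonzero. So a generic linear
combination $g$ of the blue $\lambda_b$ is nonzero at every point of $J^*$.
Consider the quadratic functions
\[
g\cdot\lambda_b,\qquad b\text{ red}.
\]
They vanish on $B$, since $g$ vanishes at the red points and $\lambda_b$ vanishes
at the blue points. They span a space of dimension at least $s/4$ on $J^*$, since
multiplication by $g$ is invertible there. This is what we needed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Take the window $W$ from Lemma~\ref{lem:window}. Its halves are disjoint because
the points are distinct. Lemma~\ref{lem:overlap} now gives
$\exc(W)\ge\len(W)/(8D)$.
\end{proof}

\section{Binary Max-CSP and Function Optimization Problems}\label{sec:csp}

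We use the definitions of \cite[Section 7]{CGVY}. A BFOP instance has $n$
variables in $\{\pm1\}$ and asks to maximize $\sum_{i=1}^m w_if_i$. Each $f_i$
depends on at most two variables and takes values in $\{0,\dots,d\}$, where $d$ is
bounded by a fixed polynomial in $n$. Max 2-CSP is the case $d=1$. A function of
two variables is \emph{separable} if it is a sum of two functions of one variable.
The instance is \emph{complete} if every pair of variables is the argument pair of
some nonseparable $f_i$. A step of $k$-FLIP changes at most $k$ variables and
increases the objective.

\begin{proof}[Proof of Theorem \ref{thm:csp}]
If $f_i$ has arguments $\gamma(u),\gamma(v)$, then $4f_i$ equals
$\alpha_i\gamma(u)\gamma(v)$ plus an affine function, where
\[
\alpha_i=f_i(1,1)+f_i(-1,-1)-f_i(1,-1)-f_i(-1,1).
\]
The integer $\alpha_i$ is nonzero when $f_i$ is nonseparable (this is the
criterion of \cite{CGVYZ}). Choose one nonseparable function for each pair $u<v$,
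and condition on the weights of all other functions. Then $F=4\sum_iw_if_i$ has
the form $q_Y+h$ with $h$ affine. Each $Y_{uv}$ is a constant plus $\alpha_iw_i$,
where $f_i$ is the function chosen for that pair. So the $Y_{uv}$ are independent
with densities bounded by $\phi$. Apply Theorem~\ref{thm:general} with
$\Delta=4md$ and $\delta=1/n$, and average over the conditioning.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

A dimension count on the visited configurations gives quasipolynomial smoothed
bounds for SWAP and, whenever $k$ is at most polylogarithmic in $n$, for $k$-FLIP.
The following questions from \cite{CGVY} remain open.
\begin{enumerate}
\item Do SWAP and $2$-FLIP have polynomial smoothed complexity on complete graphs,
as $1$-FLIP does \cite{ABPW}? The factor $\log n$ in our exponent comes only from
Lemma~\ref{lem:window}.
\item Is $2$-FLIP quasipolynomial when only the edges of a given graph are
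perturbed? Lemma~\ref{lem:prob} uses a random coefficient for every pair of nodes.
For $k\ge3$, the examples of \cite{MS} show that such a bound fails on general
graphs.
\item What is the smoothed complexity of the Kernighan--Lin algorithm \cite{KL}?
Lemma~\ref{lem:main} applies to its runs. However, one step can move linearly many
nodes, so our count of windows is too large.
\end{enumerate}

\end{document}
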